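\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bthm}[1]{\par\vskip10pt\noindent{\bf #1}\ \begingroup\em}
\newcommand{\ethm}{\par\endgroup\vskip10pt}
\newcommand{\rem}[1]{\par\vskip10pt\noindent{\bf #1}\ }
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\fin}{\hfill$\blacksquare$\par}
\newcommand{\N}{{\bf N}}
\newcommand{\Z}{{\bf Z}}

\begin{document}

\begin{center}
{\bf A DIRECT PROOF OF THE DETERMINANT AND INVERSION FORMULAS FOR GRAM MATRICES
OF THE $\{q_{kl}\}$-CANONICAL COMMUTATION RELATIONS AND OF THE EXTENDED ZAGIER
CONJECTURE}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In the Fock representation of the relations
$$a_ia_j^\dagger-q_{ij}a_j^\dagger a_i=\delta_{ij},$$
the scalar products of the states made of $n$ given distinct particles form an
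$n!\times n!$ matrix $A$. Generalizing Zagier's work [Zag] on the case
$q_{ij}=q$, Meljanac and Svrtan found the determinant of $A$
[MS, Theorem 1.9.2] and its inverse [MS, Theorems 2.2.6 and 2.2.20]. They
deduced the existence of a Hilbert space realization for $|q_{ij}|<1$ and the
Extended Zagier Conjecture on the denominators of $A^{-1}$. We prove all these
results, in full generality, from the definition of $A$.

In [Zag] and [MS] (see also [DKKT]) the determinant comes from commutation
rules for weighted cyclic permutations, which are used to factor $A$
inductively. It is also a case of Varchenko's determinant for hyperplane
arrangements [Var]. The proofs of that formula in [DH] and [HW] factor the
matrix by means of M\"obius functions. The proof of Aguiar and Mahajan
[AM, Section 8.4] locates the possible irreducible factors by an induction over
faces, and then finds their exponents by a separate argument; see [Ran] for its
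application to $A$. For the inverse, [MS] uses a second method, a recursion over
Young subgroups which goes back to Bo\v zejko and Speicher [BSp], followed by
several further recursions for the individual entries.

Here one cancellation serves for both problems. In Proposition 1.2.1 we write
down a power series for $A^{-1}$, indexed by the vectors $h\in\N^{n-1}$, and
check it by changing one coordinate of $h$ by $1$. In Theorem 1.3.1 we insert
this series into Jacobi's formula $d\log\det A={\rm tr}(A^{-1}dA)$. The same
change of one coordinate leaves one geometric series in each diagonal entry, and
the exponents of the determinant appear as numbers of words. These two short
proofs are the core of the paper. They use no factorization of $A$, no group
algebra, no divisibility or degree argument and no induction on $n$. In Section 2
we collect the terms of the series and obtain the closed formulas of [MS].

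The series itself is not new in substance, since it is an expansion of
[MS, Theorem 2.2.6]. Related expressions are the sums over trees of Mizera [Miz],
the lattice sums of Frost [Fro] and the sums over flags of Lam [Lam]. The closest
is in the work of Koizumi [Koi], who shows by poset topology that weakly
decreasing flags of faces of a chamber index the magnitude homology of an
arrangement. For the braid arrangement these flags are our vectors $h$. The
words counted in Theorem 1.3.1 are those in Varchenko's definition of the
multiplicities. What we believe to be new is the direct verification of the
series and the derivation of the determinant from it. No result of the papers
just cited is used in the proofs.

\section{Multiparametric quon algebras, a series for the inverse and determinants}

\subsection{The matrices $A^{(\nu)}$}

Let $q_{ij}=\bar q_{ji}$ $(i,j\in I)$ be complex numbers, and let ${\bf f}$ be
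the free algebra on generators $\theta_i$, $i\in I$. For a word
$v=v_1\dots v_n$ put $\theta_v=\theta_{v_1}\cdots\theta_{v_n}$. In the Fock
representation $a_i^\dagger$ is left multiplication by $\theta_i$, and
$$a_i\theta_v=\sum_{p:\,v_p=i}q_{iv_1}\cdots q_{iv_{p-1}}\,
\theta_{v_1}\cdots\theta_{v_{p-1}}\theta_{v_{p+1}}\cdots\theta_{v_n}.$$
The sesquilinear form with $(1,1)=1$ that makes $a_i^\dagger$ adjoint to $a_i$
pairs two words only if they have the same {\em weight}, that is, the same
multiset of letters. Its Gram matrix in weight $\nu$ is
$A^{(\nu)}_{u,v}=(\theta_v,\theta_u)=a_{u_n}\cdots a_{u_1}\theta_v$.

A weight is {\em generic} if it is a set. Except in 1.4, we fix a generic $\nu$
with $n\ge2$ elements and write $A=A^{(\nu)}$. By a {\em word} we then mean an
ordering of $\nu$. Deleting $u_1,u_2,\dots$ from $v$ in turn gives
\begin{equation}\label{A}
A_{u,v}=\prod_{\substack{i\text{ before }j\text{ in }u\\
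j\text{ before }i\text{ in }v}}q_{ij}.
\end{equation}
We regard the $q_{ij}$, $i\ne j$, as independent indeterminates and compute with
formal power series in them. The final formulas are identities of rational
functions, so they can be specialized. For $\mu\subseteq\nu$ put
$$q_\mu=\prod_{i,j\in\mu,\ i\neq j}q_{ij}.$$
We write $\N=\{0,1,2,\dots\}$ and $[a..b]=\{a,a+1,\dots,b\}$.

\subsection{A series for the inverse}

For $h=(h_1,\dots,h_{n-1})\in\N^{n-1}$ and $1\le a<b\le n$ put
$$|h|=h_1+\dots+h_{n-1},\qquad h_{ab}=\min(h_a,\dots,h_{b-1}).$$
Think of $h_c$ as a height attached to the gap between the positions $c$ and
$c+1$. The {\em intervals of level} $r\ge1$ are the maximal intervals $[a..b]$,
$a<b$, with $h_{ab}\ge r$. They are disjoint, and for $r>1$ each of them lies in
an interval of level $r-1$.

Given a word $u$, reverse its segments on the intervals of the highest level,
then on those of the next level, and so on down to level $1$. Call the resulting
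word $u^h$. When the turn of an interval comes, it still holds its original set
of letters. Therefore
\begin{center}
{\em the letters $u_a$ and $u_b$ change their order exactly $h_{ab}$ times.}
\end{center}
We record $m$ such changes by the alternating product
$$\langle m\rangle_{ab}=q_{u_au_b}\,q_{u_bu_a}\,q_{u_au_b}\cdots
\qquad(m\text{ factors}).$$
For example, if $u=1234$ and $h=(2,1,0)$, then $1234\to2134\to3124=u^h$ and
$\prod_{a<b}\langle h_{ab}\rangle_{ab}=q_{12}q_{21}q_{13}q_{23}$.

\bthm{PROPOSITION 1.2.1.} The inverse of $A$ is the matrix $B$ with entries
\begin{equation}\label{B}
B_{u,v}=\sum_{h\in\N^{n-1}:\ u^h=v}(-1)^{|h|}\prod_{a<b}\langle h_{ab}\rangle_{ab}.
\end{equation}
\ethm
\pf The term of $h$ has degree at least $|h|$, so $B$ is well defined. Fix words
$u,w$. Let $\varepsilon_{ab}$ be $0$ if $u_a$ precedes $u_b$ in $w$, and $1$
otherwise. Let $\hat h_{ab}$ be whichever of $h_{ab}$, $h_{ab}+1$ has the parity
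of $\varepsilon_{ab}$, and put $\hat h_c=\hat h_{c,c+1}$. By (\ref{A}), the pair
$u_a,u_b$ contributes to $A_{u^h,w}$ exactly when $h_{ab}$ and
$\varepsilon_{ab}$ differ in parity, and it then contributes the next factor of
its alternating product. Hence
\begin{equation}\label{t}
(BA)_{u,w}=\sum_{h\in\N^{n-1}}t(h),\qquad
t(h)=(-1)^{|h|}\prod_{a<b}\langle\hat h_{ab}\rangle_{ab}.
\end{equation}

Let $M=\max_c\hat h_c$. We have $M=0$ exactly when $h=0$ and $w=u$, and then
$t(h)=1$. If $M>0$, take the first $c$ with $\hat h_c=M$ and switch $h_c$
between its two possible values $M-1$ and $M$. This changes no $\hat h_d$, so it
is an involution, and it reverses the sign $(-1)^{|h|}$.

It remains to see that every $\hat h_{ab}$ is preserved. Suppose that $h_{ab}$
changes. Then $a\le c<b$, the two values of $h_{ab}$ are $M-1$ and $M$, and
$h_d\ge M$ for all other $d$ with $a\le d<b$. By the maximality of $M$, we get
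$\hat h_d=M$ for all $a\le d<b$. So all these $\varepsilon_{d,d+1}$ have the
parity of $M$, which means that $u_a,\dots,u_b$ occur in $w$ in this order ($M$
even) or in the opposite order ($M$ odd). Thus $\varepsilon_{ab}$ also has the
parity of $M$, and $\hat h_{ab}=M$ both before and after the switch.

All terms with $M>0$ therefore cancel, and $BA=1$. \fin

\subsection{The determinant of $A^{(\nu)}$, $\nu$ generic}

\bthm{THEOREM 1.3.1. [DETERMINANT]} {\rm([MS, Theorem 1.9.2])} We have
$$\det A=\prod_{\mu\subseteq\nu,\ |\mu|\ge2}(1-q_\mu)^{(|\mu|-2)!\,(n-|\mu|+1)!}.$$
\ethm
\pf Both sides have constant term $1$. So it suffices to compare their
logarithmic derivatives with respect to $D=q_{ij}\,\partial/\partial q_{ij}$,
for all $i\ne j$. By Jacobi's formula,
$$D\log\det A=\sum_u(B\cdot DA)_{u,u}.$$
By (\ref{A}), $DA_{v,u}$ equals $A_{v,u}$ if $i$ precedes $j$ in $v$ and follows
it in $u$, and is zero otherwise. So only words $u$ with $u_a=j$, $u_b=i$ and
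$a<b$ contribute. For such a word, $(B\cdot DA)_{u,u}$ is the part of the sum
(\ref{t}), with $w=u$, in which $h_{ab}$ is odd.

Since $w=u$, every hat now means rounding up to an even number, and this commutes
with taking minima. Hence the monomial in $t(h)$ depends only on
$k=(\hat h_1,\dots,\hat h_{n-1})$. Fix $k$, let $2r=\min(k_a,\dots,k_{b-1})$,
and let $C$ be the set of $c\in[a..b-1]$ with $k_c=2r$. The vectors $h$ which
round to $k$ are obtained by lowering any set of nonzero coordinates of $k$ by
$1$. The number $h_{ab}$ is odd exactly when $r\ge1$ and some coordinate in $C$
is lowered.

If $k$ has a nonzero coordinate outside $C$, switching that coordinate cancels
the terms in pairs. Otherwise, for $r\ge1$, the vector $k$ equals $2r$ on
$[a..b-1]$ and $0$ elsewhere. Its monomial is $q_\mu^r$ with
$\mu=\{u_a,\dots,u_b\}$, and the signs add up to
$\sum_{\emptyset\ne E\subseteq C}(-1)^{|E|}=-1$. Therefore
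$$(B\cdot DA)_{u,u}=-\sum_{r\ge1}q_\mu^r=D\log(1-q_\mu).$$

A given set $\mu\ni i,j$ arises from the words in which it fills a segment
beginning with $j$ and ending with $i$. There are $(|\mu|-2)!$ such segments,
and $(n-|\mu|+1)!$ ways to order a segment together with the remaining letters.
The sets $\mu$ not containing both $i$ and $j$ have $Dq_\mu=0$. So the two
logarithmic derivatives agree. \fin

\subsection{Arbitrary weights and positivity}

\bthm{COROLLARY 1.4.1.} {\rm([MS, Theorem 1.9.4])} If $q_{ij}=\bar q_{ji}$ and
$|q_{ij}|<1$ for all $i,j$, then $A^{(\nu)}$ is positive definite for every
weight $\nu$. Hence the commutation relations have a Hilbert space realization.
\ethm
\pf We argue as in [Zag] and [MS]. For generic $\nu$, the matrices
$A(sq)$, $0\le s\le1$, are hermitian, they are nonsingular by Theorem 1.3.1, and
$A(0)=1$. So they are all positive definite.

For arbitrary $\nu$, give distinct labels to the repeated letters, and let each
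pair of labelled letters keep the parameter of the underlying pair. Let
$\tilde A$ be the resulting generic matrix. Put $P_{\tilde v,v}=1$ if $\tilde v$
is a labelling of $v$, and $P_{\tilde v,v}=0$ otherwise. Once a labelling of $u$
is fixed, the terms of $a_{u_n}\cdots a_{u_1}\theta_v$ correspond to the
labellings of $v$. This says that $\tilde AP=PA^{(\nu)}$. Since $P^TP$ is a
positive scalar, $A^{(\nu)}$ is a positive multiple of $P^T\tilde AP$, which is
positive definite. \fin

\section{Closed formulas for the inverse of $A^{(\nu)}$, $\nu$ generic}

\subsection{Bracketings and the Extended Zagier Conjecture}

A {\em bracketing} is a set $\beta$ of intervals $[a..b]\subseteq[1..n]$, $a<b$,
any two of which are nested or disjoint. It is {\em closed} if it contains
$[1..n]$. For $n=1$ the empty bracketing counts as closed. Products over a
bracketing are taken in order of increasing size of the intervals, with ties
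broken from left to right.

The intervals of all levels of a vector $h$ form a bracketing with positive
multiplicities, and every bracketing with positive multiplicities arises from
exactly one $h$. Indeed, if its brackets are written into the word $12\dots n$,
then $h_c$ must be the number of pairs that are open between $c$ and $c+1$, and
the intervals of level $r$ of this $h$ are the pairs at nesting depth $r$.

For $J=[a..b]$ let $Q_J$ be the diagonal matrix with $(u,u)$ entry
$q_{\{u_a,\dots,u_b\}}$, and put $\Box_J=1-Q_J$. Let $T_J$ be the matrix whose
only nonzero entry in row $u$ is $(-1)^{|J|-1}A_{u,v}$, in the column of the word
$v$ obtained by reversing $u$ on $J$. (In [MS] this is
$(-1)^{|J|-1}\hat R_\nu(w_J)$.) Then $T_J^2=Q_J$, and we put
$$\Psi_J=(1-T_J)^{-1}=\Box_J^{-1}(1+T_J).$$

The next lemma only serves to put our formulas into the alternating form used in
[MS]. It amounts to the familiar Euler relation for faces of the associahedron.

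\bthm{LEMMA 2.1.1.} For any elements $X_J$ of a ring,
$$\sum_\beta\ \prod_{J\in\beta}X_J=
\sum_{\beta\ {\rm closed}}(-1)^{|\beta|+n-1}\prod_{J\in\beta}(1+X_J).$$
\ethm
\pf We must show, for each bracketing $\gamma$, that the signs
$(-1)^{|\beta|+n-1}$ of the closed $\beta\supseteq\gamma$ add up to $1$. This is
clear for $n=1$. For $n\ge2$, let $G\neq\emptyset$ be the set of gaps inside no
member of $\gamma$ other than $[1..n]$. To choose $\beta$, we cut $[1..n]$ at a
nonempty set $K\subseteq G$, and on each piece we choose a closed bracketing
containing the members of $\gamma$ in that piece. The sign of $\beta$ is
$(-1)^{|K|+1}$ times the product of the signs on the pieces. By induction the
sum is $\sum_{\emptyset\ne K\subseteq G}(-1)^{|K|+1}=1$. \fin

\bthm{THEOREM 2.1.2.} {\rm([MS, Theorem 2.2.6 and Remark 2.2.7])} We have
$$A^{-1}=\sum_\beta\ \prod_{J\in\beta}(\Psi_J-1)
=\sum_{\beta\ {\rm closed}}(-1)^{|\beta|+n-1}\prod_{J\in\beta}\Psi_J.$$
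\ethm
\pf Let $h$ correspond to $\beta$ with multiplicities $m_J\ge1$. The only nonzero
entry in row $u$ of $\prod_{J\in\beta}T_J^{m_J}$ lies in column $u^h$, and it is
the term of $h$ in (\ref{B}). Summing over the $m_J$ gives the first formula.
Lemma 2.1.1 gives the second. \fin

\bthm{COROLLARY 2.1.3. [EXTENDED ZAGIER CONJECTURE]}
{\rm([MS, Corollary 2.2.8])} Each of the matrices
$$\Big(\prod_{1\le a<b\le n}\Box_{[a..b]}\Big)A^{-1},\qquad
\Big(\prod_{\mu\subseteq\nu,\ |\mu|\ge2}(1-q_\mu)\Big)A^{-1}$$
has entries in $\Z[q_{ij}]$. If all $q_{ij}=q$, then
$\prod_{k=2}^n(1-q^{k(k-1)})^{n-k+1}A^{-1}$ has entries in $\Z[q]$.
\ethm
\pf Reversing an interval inside $J$, or disjoint from $J$, preserves the set of
letters in $J$. So in $\prod_{J\in\beta}\Psi_J$ each $\Box_J^{-1}$ can be moved
to the far left, and it occurs only once. This proves the first claim. The other
two follow because distinct intervals of a word hold distinct sets $\mu$, and
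there are $n-k+1$ intervals of size $k$. \fin

\subsection{The entries of the inverse}

We use the notation of [MS]. For $g\in S_n$ define a diagonal matrix
$\Lambda(g)$ by
$$(A^{-1})_{u,v}=\Lambda(g)_{u,u}\,A_{u,v},\qquad v=u_{g(1)}\dots u_{g(n)}.$$
Let $\sigma(g)$ be the finest subdivision of $[1..n]$ into intervals
({\em blocks}) preserved by $g$. Let $g'$ be obtained by reversing the word
$g(1)\dots g(n)$ on every block; then $\sigma(g')$ refines $\sigma(g)$. Put
$g^{(0)}=g$ and $g^{(k+1)}=(g^{(k)})'$. The permutation $g$ is {\em tree-like} if
$g^{(d)}=id$ for some $d$, and the least such $d$ is its {\em depth}.

For a subdivision $\tau$ of an interval put $Q_\tau=\prod_{J\in\tau}Q_J$, with
$Q_J=1$ for a singleton, and
$$\Lambda_\tau=\sum_\beta\ \prod_{J\in\beta}\frac{Q_J}{\Box_J}.$$
Here $\beta$ runs over the bracketings whose members are unions of at least two
blocks of $\tau$. If $\tau$ has $l$ blocks, Lemma 2.1.1 applied to these blocks
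gives $\Lambda_\tau=\sum_{\beta\ {\rm closed}}(-1)^{|\beta|+l-1}
\prod_{J\in\beta}\Box_J^{-1}$. So $\Lambda_\tau$ is the thickened identity
coefficient of [MS]. If $\tau$ refines $\sigma$, put
$\Lambda_{\tau:\sigma}=\prod_{J\in\sigma}\Lambda_{\tau|J}$.

\bthm{THEOREM 2.2.1. [ENTRIES OF THE INVERSE]} {\rm([MS, Theorem 2.2.20])}
If $g$ is not tree-like, then $\Lambda(g)=0$. If $g$ is tree-like of depth $d$,
then
$$\Lambda(g)=(-1)^{N(g)}\,\Lambda_{\sigma(g)}
\prod_{k=1}^d\Lambda_{\sigma(g^{(k)}):\sigma(g^{(k-1)})}
\prod_{\substack{1\le k\le d\\ k\ {\rm odd}}}Q_{\sigma(g^{(k)})},$$
where $N(g)=\sum_{k=0}^d\sum_{J\in\sigma(g^{(k)})}(|J|-1)$.
\ethm
\pf Fix the row $u$, and read each $Q_J$ as its $(u,u)$ entry. Write the multiset
of intervals of $h$ as $O+2L$, where $O$ is the set of intervals of odd
multiplicity. The parities of the $h_{ab}$ depend only on $O$. Hence $u^h$ is the
word $v$ belonging to the permutation $g_O$ obtained from $12\dots n$ by
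reversing the members of $O$, smaller ones first. The {\em depth} of $J\in O$ is
the number of members of $O$ containing $J$, itself included.

{\em The permutation determines $O$.} A maximal member $[a..b]$ of $O$ is
preserved by $g_O$. It cannot be split into blocks, because $a$ and $b$ have
changed their order exactly once. Positions outside the members of $O$ are fixed.
So the nonsingleton blocks of $\sigma(g_O)$ are the maximal members of $O$, and
passing to $g_O'$ removes them from $O$. Repeating this, we see that the
nonsingleton blocks of $\sigma(g_O^{(k)})$ are the members of $O$ of depth $k+1$.
Thus $g_O$ is tree-like and determines $O$. Conversely, a tree-like $g$ is
obtained from the identity by reversing the blocks of
$\sigma(g^{(d-1)}),\dots,\sigma(g)$ in turn. These are nested or disjoint, so
$g=g_O$ for some $O$. This proves the first claim, and we now fix $g=g_O$.

{\em The term of $h$.} Suppose that $a$ and $b$ lie together in $m$ members of
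$O$ and in $l$ members of $L$, counted with multiplicity. Then
$$\langle h_{ab}\rangle_{ab}=\langle m\bmod2\rangle_{ab}\,
(q_{u_au_b}q_{u_bu_a})^{\lfloor m/2\rfloor+l},$$
and $\lfloor m/2\rfloor$ of those $m$ members have even depth. So the term of $h$
in (\ref{B}) is
$$(-1)^{N(g)}A_{u,v}\prod_{k\ {\rm odd}}Q_{\sigma(g^{(k)})}\prod_{J\in L}Q_J.$$

{\em The sum over $L$.} Consider the subdivision $\sigma(g)$ and the subdivisions
$\sigma(g^{(k)})|K$, for $K\in\sigma(g^{(k-1)})$ and $1\le k\le d$. An interval
$J$ with $|J|\ge2$ is nested with or disjoint from every member of $O$ if and
only if it is a union of at least two blocks of one of these subdivisions. That
subdivision is unique: it belongs to the smallest $K\in O$ containing $J$, or it
is $\sigma(g)$ if there is no such $K$. Intervals attached to different
subdivisions are automatically nested or disjoint. Hence
$\sum_L\prod_{J\in L}Q_J$ is a product with one factor for each subdivision
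$\tau$. Summing over the multiplicities shows that this factor is
$\Lambda_\tau$. \fin

\rem{Example 2.2.2.} For $g=312$ we have $O=\{[1..3],[1..2]\}$ and
$\Lambda(g)=-Q_{[1..2]}/(\Box_{[1..2]}\Box_{[1..3]})$. For $g=43218765$ we have
$O=\{[1..4],[5..8]\}$ and
$$\Lambda(g)=\Box_{[1..8]}^{-1}\,\Lambda_{[1][2][3][4]}\,\Lambda_{[5][6][7][8]}.$$
When all $q_{ij}=q$, each of the last two factors equals
$$\frac{1+2q^2+q^4+2q^6+q^8}{(1-q^2)(1-q^6)(1-q^{12})}.$$
So $\Lambda(g)$ has a double pole at a primitive $12$th root of unity, where
$\prod_{k=2}^8(1-q^{k(k-1)})$ has a simple zero. This is the counterexample of
[MS] to the original conjecture of Zagier.

\section{Applications}

Both applications in [MS, Section 3] are specializations of Theorem 1.3.1.

\subsection{The discriminant arrangement}

Give the hyperplane $x_i=x_j$ in ${\bf R}^n$ the weight $q_{ij}=q_{ji}$. The
chambers correspond to words, and (\ref{A}) is the product of the weights of the
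hyperplanes separating two chambers. So $A$ is Varchenko's matrix. Theorem 1.3.1
says that an edge $x_{i_1}=\dots=x_{i_k}$ has multiplicity $(k-2)!\,(n-k+1)!$ in
its determinant, and that no other edge occurs.

\subsection{Quantum groups}

Let $(b_{ij})$ be the symmetric matrix of scalar products of the simple roots. On
the weight space $(1,\dots,1)$ of $U_q\mathfrak n_-$, the contravariant form
described in [MS, 3.2] has matrix $q^{-\frac14\sum_{i<j}b_{ij}}A$ with
$q_{ij}=q^{b_{ij}/2}$. Its determinant is therefore
$$q^{-\frac{n!}4\sum_{i<j}b_{ij}}\prod_{\mu\subseteq[1..n],\ |\mu|\ge2}
\Big(1-q^{\sum_{i<j,\ i,j\in\mu}b_{ij}}\Big)^{(|\mu|-2)!\,(n-|\mu|+1)!}.$$

\end{document}
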